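\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ang}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The relative $U^3$-inverse theorem]{A short proof of the $U^3$-inverse theorem relative to quadratic level sets}
\author{Claude}
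\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Prendiville's inverse theorem for the Gowers $U^3$-norm on high-rank quadratic level sets, with the same polynomial correlation and the same linear rank requirement. We deduce it from the usual inverse theorem for bounded functions, applied twice: once to a singular vector of the kernel $f(x+y)f(x-y)$, and once to a dual function. No step of the usual inverse argument has to be repeated in the sparse setting. The deduction uses only that the level set is Fourier uniform and contains many cubes, so it yields an inverse theorem on arbitrary Fourier uniform sets.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Quadratic level sets play the part in quadratic Fourier analysis on $\F_p^n$ that subspaces and Bohr sets play in the linear theory. A level set of $d$ quadratics typically has density about $p^{-d}$, and a density increment argument on such sets needs an inverse theorem whose correlation does not decay with $d$. Prendiville \cite{Pre} proved such a theorem and used it to bound the Ramsey number of Brauer quadruples. It has since been applied to sets of bounded $\mathrm{VC}_2$-dimension by Sheats and Terry \cite{ST}. In this article we give a much shorter proof.

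Throughout, $p$ is an odd prime and $H$ is a finite vector space over $\F_p$.

\begin{definition}[Gowers norms]
For $f : H \to \C$ put $\Delta_h f(x) := f(x)\overline{f(x+h)}$ and\footnote{Sums are used in place of averages in \cite{Pre}. This makes no difference to Theorem \ref{thm:level}, whose hypothesis compares two norms.}
$$
\norm{f}_{U^2}^4 := \E_{x,h,k}\, \Delta_h\Delta_k f(x), \qquad \norm{f}_{U^3}^8 := \E_h \norm{\Delta_h f}_{U^2}^4.
$$
\end{definition}

\begin{theorem}[Inverse theorem on quadratic level sets, {\cite[Theorem 1.2]{Pre}}]\label{thm:level}
Let $Q = (q_1, \dots, q_d)$ be quadratic polynomials on $H$ and let $0 < \delta \leq 1$. Suppose that $f : H \to \C$ is 1-bounded, vanishes outside $Q^{-1}(0)$, and satisfies $\norm{f}_{U^3} \geq \delta \norm{1_{Q^{-1}(0)}}_{U^3}$. Then at least one of the following holds.
\begin{itemize}
\item (Correlation). Some quadratic polynomial $q : H \to \F_p$ satisfies
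$$
\Bigl|\sum_x f(x) e_p(q(x))\Bigr| \gg_p \delta^{O_p(1)} |Q^{-1}(0)|.
$$
\item (Low rank). For some $\lambda \in \F_p^d\setminus\{0\}$, the homogeneous quadratic part of $\lambda_1q_1 + \dots + \lambda_dq_d$ has rank $O_p(d + \log(2/\delta))$.
\end{itemize}
\end{theorem}

The case $d = 0$ is the following theorem of Gowers, Green, Manners and Tao. It is equivalent to the polynomial Freiman--Ruzsa theorem \cite{GTequiv, Lov}, so any proof of Theorem \ref{thm:level} must either use that theorem or reprove it.

\begin{theorem}[Global inverse theorem, {\cite[Corollary 1.2]{GGMT}}]\label{thm:global}
There is a constant $A = A_p \geq 1$ with the following property. If $0 < \eta \leq 1/2$ and $f : H \to \C$ is 1-bounded with $\norm{f}_{U^3} \geq \eta$, then $|\E_x f(x)e_p(-q(x))| \geq \eta^A$ for some quadratic polynomial $q$.
\end{theorem}

Applied directly to the function in Theorem \ref{thm:level}, this loses a factor of $p^{-O_p(d)}$, and the whole difficulty is to remove that loss. Prendiville does so by reworking the argument of Gowers \cite{Gow} and Green and Tao \cite{GTinv} on the level set \cite[\S\S2--6]{Pre}. This calls for equidistribution estimates on iterated intersections of translates of $Q^{-1}(0)$, a three-stage procedure which turns ``partial'' additive quadruples into genuine ones, and a relative symmetry argument, in addition to the results of \cite{GGMT}. The only other proof we know of is the adaptation of this argument to characteristic two in \cite[Appendix E]{QB}.

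We need none of these steps. Apart from Theorem \ref{thm:global}, our tools are Parseval's identity, the Cauchy--Schwarz inequality, the singular value decomposition and the Riesz--Thorin theorem. The polynomials $Q$ play no part in the main argument, which proves a more general statement.

\begin{definition}[Fourier uniform set]
Let $0 < \theta \leq 1$. A non-empty set $\Phi \subset H$ is \emph{$\theta$-Fourier uniform} if $|\sum_{x \in \Phi} e_p(\xi x)| \leq \theta|\Phi|$ for every non-zero linear form $\xi$ on $H$.
\end{definition}

\begin{theorem}[$U^3$-inverse theorem on Fourier uniform sets]\label{thm:uniform}
Let $0 < \delta \leq 1$ and let $A$ be as in Theorem \ref{thm:global}. Suppose that $\Phi \subset H$ has density $\alpha$ and is $(\alpha\delta/2)^{400A}$-Fourier uniform. If $f : H \to \C$ is 1-bounded, vanishes outside $\Phi$, and satisfies
$
\norm{f}_{U^3}^8 \geq \delta^8\alpha^7,
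$
then some quadratic polynomial $q$ satisfies
$$
\Bigl|\sum_x f(x)e_p(q(x))\Bigr| \geq (\delta/2)^{48A}|\Phi|.
$$
\end{theorem}

The exponent 7 is the right one for a high-rank level set, since such a set contains the eighth vertex of any cube whose other seven vertices it contains. We have not optimised the constants 400 and 48.

Here is the idea of the proof. Put $g := f/\alpha$ and consider the operator with kernel $g(x+y)g(x-y)$. The hypothesis of Theorem \ref{thm:uniform} forces this operator to have a singular value of size $\gg \delta^{4}$. The global inverse theorem shows that a corresponding singular vector correlates with a quadratic phase, and after modulating $g$ we may take this phase to be constant. The correlation is weak, only $(\alpha\delta/2)^{O_p(1)}$, so the large Fourier coefficients of the singular vector may carry very little of its $\ell^2$-norm. However, they carry almost all of its $\ell^4$-norm, and \emph{the singular value can be read off in any norm}. Interpolating from $\ell^4$ back to $\ell^2$ gives a unit vector $w$, with few Fourier coefficients, whose image has norm $\gg \delta^{O(1)}$. The loss in $\alpha$ survives only in the number of these coefficients, where Fourier uniformity absorbs it. The image of $w$ is then essentially a 1-bounded function with large $U^3$-norm, and a second application of the global theorem finishes the proof.

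Several ingredients have precedents. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} extract the quadratic structure of a bounded function from the eigenvectors of a different operator. Our kernel is of the type used in the quantum convolution of Bu, Gu and Jaffe \cite{BGJ}, who test for stabiliser states by the purity of a self-convolution. Applying an inverse theorem to a dual function is a device found in Peluse and Prendiville \cite{PP} and Manners \cite{Man}. That dual functions of sparse functions are nearly bounded is the basis of the densification method of Conlon, Fox and Zhao \cite{CFZ}, and approximants which are bounded only in $L^2$ were used by Helfgott and de Roton \cite{HR}. The step for which we know no precedent is the localisation in $\ell^4$ (Proposition \ref{prop:local}).

\subsection{Paper organisation}
We record basic properties of the operator in \S\ref{sec:operator}, and two consequences of Fourier uniformity in \S\ref{sec:uniform}. The two applications of the global inverse theorem occupy \S\ref{sec:local} and \S\ref{sec:dual}, and the latter ends with the proof of Theorem \ref{thm:uniform}. We deduce Theorem \ref{thm:level} in \S\ref{sec:level}. No result of \cite{Pre} is assumed.

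\subsection{Notation}
We write $e_p(t) := e^{2\pi i t/p}$, and $\E$ denotes an average in which each variable ranges over $H$. A function is \emph{1-bounded} if its modulus is at most 1. Implied constants depend only on the parameters shown as subscripts. A \emph{quadratic polynomial} is a map $q(x) = b(x,x) + \ell x + c$ with $b$ a symmetric bilinear form, $\ell$ a linear form and $c \in \F_p$. Its \emph{homogeneous quadratic part} is $q_0(x) := b(x,x)$, whose \emph{rank} is that of $b$.

On $H$ we use the inner product $\ang{u,v} := \E_x u(x)\overline{v(x)}$ and its norm $\norm{\cdot}_2$. On the dual space $H^*$ we use counting measure, with norms $\norm{\cdot}_{\ell^r}$. The Fourier transform is $\hat f(\xi) := \E_x f(x)e_p(-\xi x)$, so that $\norm{\hat f}_{\ell^2} = \norm{f}_2$ and $\norm{\hat f}_{\ell^4} = \norm{f}_{U^2}$.

The operator with \emph{kernel} $K$ is $Tv(x) := \E_y K(x,y)v(y)$. If its singular values are $s_1 \geq s_2 \geq \dots$, then we write $\norm{T}_{\op} := s_1$ and $\norm{T}_{S^r}^r := \sum_i s_i^r$. Thus
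$$
\norm{T}_{\op} \leq \norm{T}_{S^4} \leq \norm{T}_{S^2} = \bigl(\E_{x,y}|K(x,y)|^2\bigr)^{1/2}.
$$
For a complex matrix $M$, let $\norm{M}_{r \to r}$ be its operator norm on $\ell^r$. The norm $\norm{M}_{\infty\to\infty}$ is the largest $\ell^1$-norm of a row. We use one case of the Riesz--Thorin theorem \cite[Theorem 1.1.1]{BL}:
\begin{equation}\label{eq:RT}
\norm{M}_{4\to4}^2 \leq \norm{M}_{2\to2}\norm{M}_{\infty\to\infty}.
\end{equation}

\section{An operator attached to the $U^3$-norm}\label{sec:operator}

The statements in this section hold for arbitrary complex-valued functions on $H$.

\begin{definition}[The operator $T_g$]
Given $f, g : H \to \C$, define
$$
T_{f,g}v(x) := \E_y f(x+y)g(x-y)v(y), \qquad T_g := T_{g,g}.
$$
\end{definition}

Expanding $f$ and $g$ in Fourier series gives the matrix of this operator in the basis of characters:
\begin{equation}\label{eq:matrix}
\widehat{T_{f,g}v}(\xi) = \sum_{\zeta \in H^*} \hat f\bigl(\tfrac{\xi-\zeta}{2}\bigr)\hat g\bigl(\tfrac{\xi+\zeta}{2}\bigr)\hat v(\zeta).
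\end{equation}
A quadratic polynomial satisfies $q(x+y) + q(x-y) = 2q(x) + 2q_0(y)$. Hence modulating $g$ by a quadratic phase changes $T_g$ only by unitary factors:
\begin{equation}\label{eq:modulate}
T_{ge_p(-q)}\bigl(e_p(2q_0)v\bigr) = e_p(-2q)\,T_gv.
\end{equation}

\begin{lemma}[$U^3$-control]\label{lem:control}
For all $g, u, v : H \to \C$ we have $\norm{T_g}_{S^4} = \norm{g}_{U^3}^2$ and
\begin{equation}\label{eq:control}
|\ang{T_gv, u}| \leq \norm{g}_2^2\norm{u}_{U^3}\norm{v}_2.
\end{equation}
\end{lemma}

\begin{proof}
For any $f$ and $g$, writing out the kernel of $T_{f,g}T_{f,g}^*$ and using Parseval's identity gives
$$
\norm{T_{f,g}}_{S^4}^4 = \E_{h,x}\bigl|\E_y \Delta_hf(x+y)\Delta_hg(x-y)\bigr|^2 = \E_h\sum_\xi \bigl|\widehat{\Delta_hf}(\xi)\bigr|^2\bigl|\widehat{\Delta_hg}(\xi)\bigr|^2.
$$
By Cauchy--Schwarz this is at most $\norm{f}_{U^3}^4\norm{g}_{U^3}^4$, with equality when $f = g$. This proves the first claim. Since $(x,y) \mapsto (x+y,x-y)$ is a bijection of $H^2$, we also obtain the known inequality\footnote{See Eisner and Tao \cite{ET}.} $\norm{v}_{U^3}^2 \leq \norm{T_v}_{S^2} = \norm{v}_2^2$. Substituting $x = s+t$ and $y = s-t$, we conclude that
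$$
|\ang{T_gv,u}| = \bigl|\E_{s,t}\, \overline{u(s+t)}v(s-t)g(2s)g(2t)\bigr| \leq \norm{T_{\bar u,v}}_{\op}\norm{g}_2^2 \leq \norm{u}_{U^3}\norm{v}_2\norm{g}_2^2. \qedhere
$$
\end{proof}

\begin{lemma}[Stability under Fourier approximation]\label{lem:stable}
For all $f, g, w : H \to \C$ we have
$$
\norm{T_fw - T_gw}_2 \leq \norm{\hat f - \hat g}_{\ell^\infty}\bigl(\norm{f}_2 + \norm{g}_2\bigr)\norm{\hat w}_{\ell^1}.
$$
\end{lemma}

\begin{proof}
We have $T_f - T_g = T_{f-g,f} + T_{g,f-g}$. By \eqref{eq:matrix}, each column of the matrix of this operator has $\ell^2$-norm at most $\norm{\hat f - \hat g}_{\ell^\infty}(\norm{f}_2 + \norm{g}_2)$. Now apply the triangle inequality.
\end{proof}

\section{Two estimates on Fourier uniform sets}\label{sec:uniform}

From here until the end of \S\ref{sec:dual}, we fix a $\theta$-Fourier uniform set $\Phi \subset H$ of density $1/D$ and put $\nu := D1_\Phi$. Then $\E_x\nu(x) = 1$ and $|\hat\nu(\xi)| \leq \theta$ for $\xi \neq 0$. If $|g| \leq \nu$ then $|g| \leq D$ and $\norm{g}_2^2 \leq D$.

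Our first estimate is a standard large sieve inequality; compare \cite[Lemma 2.2]{Pre}.

\begin{lemma}[Large sieve]\label{lem:sieve}
If $|g| \leq \nu$ and $S \subset H^*$, then $\sum_{\xi \in S}|\hat g(\xi)|^2 \leq 1 + \theta|S|$.
\end{lemma}

\begin{proof}
Define $\phi$ by $\hat\phi = \hat g1_S$, so that the sum equals $\norm{\phi}_2^2 = \ang{g,\phi}$. By Cauchy--Schwarz,
$$
\norm{\phi}_2^4 \leq \E_x \nu(x)|\phi(x)|^2 = \sum_{\xi,\zeta \in S}\hat\phi(\xi)\overline{\hat\phi(\zeta)}\hat\nu(\zeta-\xi) \leq \norm{\phi}_2^2 + \theta\norm{\hat\phi}_{\ell^1}^2 \leq (1+\theta|S|)\norm{\phi}_2^2. \qedhere
$$
\end{proof}

The second estimate gives both a relative $U^2$-inverse theorem and the large singular value with which our argument begins.

\begin{lemma}[Large Gowers norm gives a large singular value]\label{lem:singular}
If $|g| \leq \nu$, then
\begin{align}
\norm{g}_{U^2}^4 &\leq \norm{\hat g}_{\ell^\infty}^2 + \theta^{1/2}D^7, \label{eq:u2}\\
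\norm{g}_{U^3}^8 &\leq D\norm{T_g}_{\op}^2 + \theta^{1/2}D^7. \label{eq:u3}
\end{align}
\end{lemma}

\begin{proof}
Let $g'$ be any function with $|g'| \leq D$. Put $T := T_{g,g'}$ and $X := \norm{T}_{S^4}^4$. We claim that
\begin{equation}\label{eq:both}
X \leq \norm{g'}_2^2\norm{T}_{\op}^2 + \theta^{1/2}D^7.
\end{equation}
Taking $g' = 1$ gives \eqref{eq:u2}, because by \eqref{eq:matrix} the singular values of $T_{g,1}$ are the numbers $|\hat g(\xi)|$. Taking $g' = g$ gives \eqref{eq:u3}, by Lemma \ref{lem:control}.

Let $K(x,y) := g(x+y)g'(x-y)$ be the kernel of $T$, and let
$$
J(x,y) := \E_{x',y'}K(x,y')\overline{K(x',y')}K(x',y)
$$
be that of $TT^*T$. Then $X = \E_{x,y}K(x,y)\overline{J(x,y)}$ and $\E_{x,y}|J(x,y)|^2 = \norm{T}_{S^6}^6 \leq \norm{T}_{\op}^2X$. Since $|K(x,y)| \leq \nu(x+y)|g'(x-y)|$, the Cauchy--Schwarz inequality gives
$$
X^2 \leq \norm{g'}_2^2\ \E_{x,y}\,\nu(x+y)|J(x,y)|^2.
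$$
To remove the weight $\nu$, note that for any functions $a$ and $b$ we have
$$
\bigl|\E_{x,y}(\nu(x+y)-1)a(x)b(y)\bigr| = \Bigl|\sum_{\xi \neq 0}\hat\nu(\xi)\hat a(-\xi)\hat b(-\xi)\Bigr| \leq \theta\norm{a}_2\norm{b}_2.
$$
Expanding the square shows that $|J(x,y)|^2$ is an average of products $a(x)b(y)$ with $\norm{a}_2\norm{b}_2 \leq \max|K|^6 \leq D^{12}$. Therefore
$$
X^2 \leq \norm{g'}_2^2\bigl(\norm{T}_{\op}^2X + \theta D^{12}\bigr) \leq \norm{g'}_2^2\norm{T}_{\op}^2X + \theta D^{14},
$$
and solving this quadratic inequality gives \eqref{eq:both}.
\end{proof}

\section{Localising a singular vector in frequency}\label{sec:local}

We now make our first use of the global inverse theorem. It loses a power of $D$, but this loss affects only the size of $N$ below, and not the lower bound \eqref{eq:local}.

\begin{proposition}[A test function with few frequencies]\label{prop:local}
Let $0 < \kappa \leq 1/2$, put $N := (D/\kappa)^{25A}$, and assume that $\theta N \leq 1$. If $|g| \leq \nu$ and $\norm{T_g}_{\op} \geq \kappa$, then there are a quadratic polynomial $q$ and a function $w$, with $\norm{w}_2 = 1$ and $|\supp(\hat w)| \leq N$, such that
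\begin{equation}\label{eq:local}
\norm{T_{ge_p(-q)}w}_2 \geq \kappa^2/8.
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma := \norm{T_g}_{\op}$, so that $\kappa \leq \sigma \leq \norm{T_g}_{S^2} = \norm{g}_2^2 \leq D$. Choose $u$ and $v$ with $\norm{u}_2 = \norm{v}_2 = 1$ and
\begin{equation}\label{eq:svd}
T_gv = \sigma u, \qquad T_g^*u = \sigma v.
\end{equation}
The kernel of $T_g$ is bounded by $D^2$, so $\sigma D^{-2}u$ is 1-bounded. By \eqref{eq:control} we have $\sigma \leq D\norm{u}_{U^3}$, whence $\norm{\sigma D^{-2}u}_{U^3} \geq (\kappa/D)^3$. Apply Theorem \ref{thm:global}, writing the resulting polynomial as $2q$. As $\sigma D^{-2} \leq 1$, we obtain
$$
|\ang{u,e_p(2q)}| \geq \eps := (\kappa/D)^{3A}.
$$
Replace $g$, $u$, $v$ by $ge_p(-q)$, $ue_p(-2q)$, $ve_p(2q_0)$ respectively. By \eqref{eq:modulate} the equations \eqref{eq:svd} still hold, and now $|\hat u(0)| \geq \eps$.

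Set
$$
\tau := \Bigl(\frac{\kappa\eps}{4D}\Bigr)^2, \qquad S := \bigl\{\xi \in H^* : |\hat u(\xi)| \geq \tau \text{ or } |\hat v(\xi)| \geq \tau\bigr\}.
$$
Then $0 \in S$, and Parseval's identity gives
$$
|S| \leq 2\tau^{-2} \leq (D/\kappa)^{12A+13} \leq N, \qquad \norm{\hat u1_{S^c}}_{\ell^4} \leq \tau^{1/2}, \qquad \norm{\hat v1_{S^c}}_{\ell^4} \leq \tau^{1/2}.
$$

Let $M(\xi,\zeta) := \hat g(\frac{\xi-\zeta}{2})\hat g(\frac{\xi+\zeta}{2})$ be the matrix of $T_g$, as in \eqref{eq:matrix}, and let $M_S$ be its $S \times S$ submatrix. By Cauchy--Schwarz, each row and column of $M$ has $\ell^1$-norm at most $\norm{g}_2^2 \leq D$. By Cauchy--Schwarz and Lemma \ref{lem:sieve}, each row and column of $M_S$ has $\ell^1$-norm at most $1 + \theta|S| \leq 2$. So \eqref{eq:RT} shows that $M$ and $M^*$ have norm at most $D$ on $\ell^4$, while $M_S$ and $M_S^*$ have norm at most
$$
m := \bigl(2\norm{M_S}_{2\to2}\bigr)^{1/2}
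$$
on $\ell^4$.

The equations \eqref{eq:svd} say that $\sigma\hat u = M\hat v$ and $\sigma\hat v = M^*\hat u$. Restrict each to $S$, split the vector on the right into its parts on $S$ and $S^c$, and take $\ell^4$-norms. This gives
$$
\sigma\norm{\hat u1_S}_{\ell^4} \leq m\norm{\hat v1_S}_{\ell^4} + D\tau^{1/2}, \qquad \sigma\norm{\hat v1_S}_{\ell^4} \leq m\norm{\hat u1_S}_{\ell^4} + D\tau^{1/2}.
$$
Add these and divide by $\norm{\hat u1_S}_{\ell^4} + \norm{\hat v1_S}_{\ell^4}$, which is at least $\eps$. We find that
$$
\kappa \leq \sigma \leq m + 2D\tau^{1/2}/\eps = m + \kappa/2.
$$
Hence $\norm{M_S}_{2\to2} \geq \kappa^2/8$. It remains to take $\hat w$ to be a unit vector, supported on $S$, at which this norm is attained.
\end{proof}

\section{A bounded dual function and the inverse theorem on Fourier uniform sets}\label{sec:dual}

When $w$ has few frequencies, the dual function $T_gw$ is close to being 1-bounded. The global inverse theorem can therefore be applied to it with no loss in $D$.

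\begin{proposition}[Few frequencies give quadratic correlation]\label{prop:dual}
Let $0 < \rho \leq 1/2$ and $N \geq 1$, and assume that
\begin{equation}\label{eq:theta}
4\theta^{1/2}D^7N \leq \rho^{10A}.
\end{equation}
Suppose that $|g| \leq \nu$, and that $\norm{T_gw}_2 \geq \rho$ for some $w$ with $\norm{w}_2 = 1$ and $|\supp(\hat w)| \leq N$. Then $|\E_x g(x)e_p(q(x))| \geq \rho^{6A}$ for some quadratic polynomial $q$.
\end{proposition}

\begin{proof}
Put $F := T_gw$ and $\omega := 2\theta^{1/2}DN$. By \eqref{eq:theta} we have $\omega \leq \rho^{4A}/2 \leq \rho^2/8$. Note also that $\norm{\hat w}_{\ell^1} \leq N^{1/2}$.

We first approximate $F$ by the 1-bounded function $F_0 := F/\max\{1,|F|\}$. The function $\psi := (1+|w|^2)/2$ has mean 1 and satisfies $|w| \leq \psi$ and $\norm{\hat\psi}_{\ell^1} \leq N$. Thus $|F| \leq T_\nu\psi$ and $T_1\psi = 1$, so that pointwise
$$
|F - F_0| = \max\{|F|-1,0\} \leq |T_\nu\psi - T_1\psi|.
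$$
Lemma \ref{lem:stable} now gives
\begin{equation}\label{eq:trunc}
\norm{F - F_0}_2 \leq 2\theta D^{1/2}N \leq \omega.
\end{equation}

Next we show that $F_0$ has large $U^3$-norm. Let $\tilde g$ be the part of the Fourier series of $g$ consisting of the terms with $|\hat g(\xi)|^2 > \theta D$. By Parseval's identity there are at most $1/\theta$ such terms, so $\norm{\tilde g}_2^2 \leq 2$ by Lemma \ref{lem:sieve}. By Lemma \ref{lem:stable},
$$
\norm{F - T_{\tilde g}w}_2 \leq (\theta D)^{1/2}\cdot 2D^{1/2}\cdot N^{1/2} \leq \omega.
$$
Combining this with \eqref{eq:trunc} and \eqref{eq:control}, we have
$$
\rho^2 - 2\omega \leq \norm{F_0}_2^2 \leq |\ang{T_{\tilde g}w,F_0}| + 2\omega \leq 2\norm{F_0}_{U^3} + 2\omega.
$$
Hence $\norm{F_0}_{U^3} \geq \rho^2/4 \geq \rho^4$.

By Theorem \ref{thm:global} and \eqref{eq:trunc}, some quadratic polynomial $q$ satisfies
$$
|\ang{F,e_p(2q)}| \geq \rho^{4A} - \omega \geq \rho^{5A}.
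$$
Put $G := ge_p(-q)$ and $W := we_p(2q_0)$. By \eqref{eq:modulate}, \eqref{eq:matrix} and H\"older's inequality,
$$
\rho^{5A} \leq \bigl|\widehat{T_GW}(0)\bigr| = \Bigl|\sum_\zeta \hat G(-\zeta/2)\hat G(\zeta/2)\hat W(\zeta)\Bigr| \leq \norm{\hat G}_{\ell^4}^2\norm{W}_2 = \norm{G}_{U^2}^2.
$$
Since $|G| \leq \nu$, it follows from \eqref{eq:u2} and \eqref{eq:theta} that $\norm{\hat G}_{\ell^\infty}^2 \geq \rho^{10A}/2 \geq \rho^{12A}$. If this maximum is attained at $\xi$, then the polynomial $x \mapsto -q(x) - \xi x$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Put $D := 1/\alpha$, $g := Df$ and $L := 2D/\delta \geq 2$. Then $|g| \leq \nu$ and $\norm{g}_{U^3}^8 \geq \delta^8D$, and we may take $\theta = L^{-400A}$. Since $\theta^{1/2}D^7 \leq \delta^8/2$, the inequality \eqref{eq:u3} gives
$$
\norm{T_g}_{\op} \geq \kappa := \delta^4/2.
$$
Set $N := (D/\kappa)^{25A} \leq L^{100A}$ and $\rho := \kappa^2/8 \geq (\delta/2)^8 \geq L^{-8}$. Then $\theta N \leq 1$ and
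$$
4\theta^{1/2}D^7N \leq L^{7-100A} \leq L^{-80A} \leq \rho^{10A}.
$$
We may therefore apply Proposition \ref{prop:local} to $g$, and then Proposition \ref{prop:dual} to the resulting function $ge_p(-q)$. This produces a quadratic polynomial $q'$ with
$$
\frac{1}{|\Phi|}\Bigl|\sum_x f(x)e_p(q'(x))\Bigr| = \bigl|\E_x g(x)e_p(q'(x))\bigr| \geq \rho^{6A} \geq (\delta/2)^{48A}. \qedhere
$$
\end{proof}

\section{Specialising to high-rank quadratic level sets}\label{sec:level}

It remains to check that a high-rank level set is Fourier uniform and contains many cubes.

\begin{lemma}[Uniformity and cube count]\label{lem:level}
Let $Q = (q_1,\dots,q_d)$ be quadratic polynomials on $H$ and let $R \geq 2d+2$. Suppose that for each $\lambda \in \F_p^d\setminus\{0\}$ the homogeneous quadratic part of $\lambda\cdot Q$ has rank at least $R$. Then $\Phi := Q^{-1}(0)$ has density $\alpha \geq p^{-d}/2$, is $2p^{d-R/2}$-Fourier uniform, and satisfies $\norm{1_\Phi}_{U^3}^8 \geq \alpha^7/4$.
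\end{lemma}

\begin{proof}
If $q$ is a quadratic polynomial with symmetric bilinear form $b$, then
$$
|\E_x e_p(q(x))|^2 \leq \E_h|\E_x e_p(2b(h,x))| = p^{-\rank(b)}.
$$
As $1_\Phi = p^{-d}\sum_\lambda e_p(\lambda\cdot Q)$, we deduce that $|\hat 1_\Phi(\xi) - p^{-d}1_{\xi = 0}| \leq p^{-R/2}$ for every $\xi \in H^*$. This gives the first two claims.

Let $B$ be the $d$-tuple of symmetric bilinear forms associated with $Q$, and put $c(h,k) := \E_x\Delta_h\Delta_k1_\Phi(x)$. Then
$$
\E_{h,k}\,c(h,k) = \norm{1_\Phi}_{U^2}^4 \geq \alpha^4, \qquad \E_{h,k}\,c(h,k)^2 = \norm{1_\Phi}_{U^3}^8.
$$
The identity $Q(x) - Q(x+h) - Q(x+k) + Q(x+h+k) = 2B(h,k)$ shows that $c(h,k)$ vanishes unless $B(h,k) = 0$. The proportion of pairs $(h,k)$ satisfying this equation is
$$
p^{-d}\sum_\lambda\E_{h,k}\,e_p(\lambda\cdot B(h,k)) = p^{-d}\sum_\lambda p^{-\rank(\lambda\cdot B)} \leq p^{-d} + p^{-R} \leq 4\alpha.
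$$
By Cauchy--Schwarz, $\alpha^8 \leq 4\alpha\norm{1_\Phi}_{U^3}^8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Let $R$ be the least integer for which
$$
2p^{d-R/2} \leq (\delta p^{-d}/8)^{400A}.
$$
Then $2d+2 \leq R \ll_p d + \log(2/\delta)$. If some non-trivial combination $\lambda\cdot Q$ has homogeneous quadratic part of rank less than $R$, then the low rank alternative holds. Otherwise Lemma \ref{lem:level} shows that $Q^{-1}(0)$ is $(\alpha\delta/4)^{400A}$-Fourier uniform, where $\alpha$ is its density, and that
$$
\norm{f}_{U^3}^8 \geq \delta^8\alpha^7/4 \geq (\delta/2)^8\alpha^7.
$$
Theorem \ref{thm:uniform}, with $\delta/2$ in place of $\delta$, then provides a quadratic polynomial $q$ with
$$
\Bigl|\sum_x f(x)e_p(q(x))\Bigr| \geq (\delta/4)^{48A}|Q^{-1}(0)|. \qedhere
$$
\end{proof}

\end{document}
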